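# A short proof of the Lucas-type congruences for cyclotomic $\psi$-coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be a prime. Sun and Wan proved that the normalized cyclotomic $\psi$-coefficients satisfy
$${pn+s\brace pr+t}_{l,p^{a+1}}\equiv(-1)^t\binom st{n\brace r}_{l,p^a}\pmod p$$
for $a\ge2$ and $0\le s,t<p$. We derive this from a single application of the binomial theorem: the first term of the expansion is the right-hand side, and each of the others contains a spare factor $p$. The same expansion gives their theorem for $a=1$. The paper is self-contained, including the integrality of the coefficients.

## 1. Introduction

Write $\mathbb N=\{0,1,2,\ldots\}$ and $\mathbb Z^+=\{1,2,\ldots\}$. Let $\phi$ be Euler's function and $\operatorname{ord}_p$ the $p$-adic order. We put $\binom xl=x(x-1)\cdots(x-l+1)/l!$ for $l\in\mathbb N$, and $\binom x{-1}=0$. For a prime $p$, $a\in\mathbb Z^+$, $l,n\in\mathbb N$ and $r\in\mathbb Z$, set
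$$C_{l,p^a}(n,r)=\sum_{k\equiv r\ (\mathrm{mod}\ p^a)}(-1)^k\binom nk\binom{(k-r)/p^a}{l},\qquad
e_{l,a}(n)=\left\lfloor\frac{n-p^{a-1}-lp^a}{\phi(p^a)}\right\rfloor .$$

The basic divisibility property of these sums is due to D. Wan [W]. It extends congruences of A. Fleck ($l=0$, $a=1$; see [D, p. 274]) and C. S. Weisman [We] ($l=0$).

**Theorem 1.0** (Wan). *Let $p$ be a prime, $a\in\mathbb Z^+$, $l,n\in\mathbb N$ and $r\in\mathbb Z$. Then $\operatorname{ord}_pC_{l,p^a}(n,r)\ge e_{l,a}(n)$.*

Up to sign, the sums are coefficients of the $a$-th iterate of the $\psi$-operator of $(\varphi,\Gamma)$-module theory. An analogue of Theorem 1.0 for Lubin–Tate groups was recently given by Y. Matsuno [M].

Z. W. Sun and Wan [SW] called the integers
$${n\brace r}_{l,p^a}=p^{-e_{l,a}(n)}C_{l,p^a}(n,r)$$
*normalized cyclotomic $\psi$-coefficients*. Their main theorem is the following counterpart of Lucas' congruence $\binom{pn+s}{pr+t}\equiv\binom nr\binom st\pmod p$.

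**Theorem 1.1** ([SW, Theorem 1.1]). *Let $p$ be a prime and $a\ge2$ an integer. For all $l,n\in\mathbb N$, $r\in\mathbb Z$ and $s,t\in\{0,\ldots,p-1\}$,*
$${pn+s\brace pr+t}_{l,p^{a+1}}\equiv(-1)^t\binom st{n\brace r}_{l,p^a}\pmod p.\tag{1.1}$$

Our purpose is to give a simpler proof. Its model is N. J. Fine's proof [F] of Lucas' theorem from $(1+x)^p\equiv1+x^p\pmod p$. We keep the error term, writing $(1-x)^p=(1-x^p)+pg(x)$, and raise this equality to the $n$-th power.

*Remark 1.1.* The case $l=0$ is due to Sun and D. M. Davis [SD, Theorem 1.7], whose proof passes through a double induction and congruences of Jacobsthal's type.

The closest earlier argument, and the only one for general $l$ written out in the literature known to us, is that of [SW, Section 3]. In the notation of Section 2, it expands $\psi(x^{-t}y^{pn+s})$ in powers of $y=1-x$ with *integer* coefficients. These are again cyclotomic $\psi$-coefficients, with varying $l$. They are bounded by Theorem 1.0 and inequalities between floor functions. The top two are then evaluated modulo $p$ by Lucas' theorem, and separate computations for $s<t$ and $s\ge t$ reveal a factor $n$ in the second.

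We share with [SW] the passage from $a$ to $a+1$ through $\psi$, and the observation that $e_{l,a}$ increases only at multiples of $p$ when $a\ge2$. The difference is that our expansion has *polynomial* coefficients. Its $j$-th term comes with the factor $\binom njp^j$, and for $j\ge1$ nothing else about its coefficient is needed.

The same expansion covers $a=1$, where (1.1) can fail.

**Theorem 1.2** ([SW, Theorem 1.2]). *Let $p$ be a prime, $l,n\in\mathbb N$, $r\in\mathbb Z$ and $s,t\in\{0,\ldots,p-1\}$.*

(i) *Congruence (1.1) holds with $a=1$ under any one of the following conditions: $p\mid n$; $\ p-1\nmid n-l-1$; $\ s=p-1$; $\ s=2t$ and $p\ne2$.*

(ii) *Suppose that $p\nmid n$, $s<t$ and $n=l+1+m(p-1)$ with $m\in\mathbb Z$. Then, modulo $p$,*
$${pn+s\brace pr+t}_{l,p^2}\equiv
\begin{cases}(-1)^{s+m}\dfrac nt\dbinom{m-1}l\Big/\dbinom{t-1}s&\text{if }m\ge1,\\[2mm]0&\text{if }m\le0.\end{cases}\tag{1.2}$$

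*Remark 1.2.* Sun and Wan used Theorem 1.2 to settle two conjectures from [SD]. They also refined the case $s=t=0$ to higher powers of $p$ [SW, Theorem 1.4]; that separate result is not treated here.

Section 2 contains the expansion and, so that nothing has to be quoted, a brief proof of Theorem 1.0. Theorems 1.1 and 1.2 are proved in Sections 3 and 4 respectively.

## 2. A binomial expansion and a proof of Theorem 1.0

Fix a prime $p$. Let $R=\mathbb Z[x,x^{-1}]$ and $y=1-x$. Define linear maps $\psi:R\to R$ and $L_{l,a}:R\to\mathbb Z$ by
$$\psi\Big(\sum_kc_kx^k\Big)=\sum_kc_{pk}x^k,\qquad L_{l,a}\Big(\sum_kc_kx^k\Big)=\sum_kc_{p^ak}\binom kl .$$
Directly from the definitions,
$$\psi\big(g(x^p)f\big)=g(x)\psi(f),\qquad L_{l,a+1}=L_{l,a}\circ\psi,\qquad C_{l,p^a}(n,r)=L_{l,a}(x^{-r}y^n)$$
for $f,g\in R$, and
$$e_{l,a+1}(pn+s)=e_{l,a}(n)\qquad(0\le s<p).\tag{2.1}$$
By linearity, Theorem 1.0 is equivalent to
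$$\operatorname{ord}_pL_{l,a}(y^nf)\ge e_{l,a}(n)\qquad\text{for all }f\in R.\tag{2.2}$$
The polynomial $y^p-(1-x^p)$ is divisible by $p$ and vanishes at $x=1$. Hence there is $h\in\mathbb Z[x]$ with
$$y^p=(1-x^p)+p\,yh.\tag{2.3}$$

**Lemma 2.1.** *Let $a\in\mathbb Z^+$, $l,n\in\mathbb N$, $r\in\mathbb Z$ and $s,t\in\{0,\ldots,p-1\}$. Then*
$$C_{l,p^{a+1}}(pn+s,pr+t)=(-1)^t\binom stC_{l,p^a}(n,r)+\sum_{j=1}^nS_j,\tag{2.4}$$
*where*
$$S_j=\binom njp^jL_{l,a}\big(x^{-r}y^{n-j}u_j\big),\qquad u_j=\psi\big(x^{-t}y^{s+j}h^j\big)\in R.$$

*Proof.* By (2.3) and the binomial theorem,
$$x^{-pr-t}y^{pn+s}=\sum_{j=0}^n\binom njp^j\cdot x^{-pr}(1-x^p)^{n-j}\cdot x^{-t}y^{s+j}h^j .$$
Therefore
$$\psi\big(x^{-pr-t}y^{pn+s}\big)=\sum_{j=0}^n\binom njp^j\,x^{-r}y^{n-j}u_j .$$
All exponents of $x$ in $x^{-t}y^s$ lie strictly between $-p$ and $p$, so $u_0$ is its constant term $(-1)^t\binom st$. Now apply $L_{l,a}$. $\square$

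*Proof of Theorem 1.0.* First let $a=1$. We prove (2.2), for all $l$ and $f$, by induction on $n$. If $n<p$, then $e_{l,1}(n)\le0$ and there is nothing to prove. Pascal's rule gives $L_{l,1}((1-x^p)f)=-L_{l-1,1}(f)$, where $L_{-1,1}=0$. So for $n\ge p$, (2.3) yields
$$L_{l,1}(y^nf)=-L_{l-1,1}(y^{n-p}f)+p\,L_{l,1}(y^{n-p+1}hf).\tag{2.5}$$
By the induction hypothesis, the first term on the right is zero or has order at least $e_{l-1,1}(n-p)=e_{l,1}(n)$. The second has order at least $1+e_{l,1}(n-p+1)=e_{l,1}(n)$. This settles $a=1$.

Now assume (2.2) for some $a$. Since $j+e_{l,a}(n-j)\ge e_{l,a}(n)$, every term on the right of (2.4) has order at least $e_{l,a}(n)$. By (2.1), this is the theorem for $a+1$. $\square$

*Remark 2.1.* The use of $\psi$ for these sums comes from Wan [W], and (2.3) is the standard way to estimate $\psi$. No novelty is claimed for the induction just given.

## 3. Proof of Theorem 1.1

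Keep the notation of Lemma 2.1, with any $a\in\mathbb Z^+$, and write $e=e_{l,a}$. Dividing (2.4) by $p^{e(n)}$ and using (2.1), we get
$$D:={pn+s\brace pr+t}_{l,p^{a+1}}-(-1)^t\binom st{n\brace r}_{l,p^a}=\sum_{j=1}^np^{-e(n)}S_j.\tag{3.1}$$
Call an integer $k$ a *jump* if $\phi(p^a)\mid k-p^{a-1}-lp^a$. Thus $e(k)-e(k-1)$ is $1$ if $k$ is a jump and $0$ otherwise.

**Lemma 3.1.** *Let $1\le j\le n$. If $p\mid\binom nj$, or if one of $n,n-1,\ldots,n-j+1$ is not a jump, then $p^{-e(n)}S_j\equiv0\pmod p$.*

*Proof.* By (2.2),
$$\operatorname{ord}_p\big(p^{-e(n)}S_j\big)\ge\operatorname{ord}_p\binom nj+\big(j+e(n-j)-e(n)\big).$$
The last bracket counts the non-jumps among $n,n-1,\ldots,n-j+1$. $\square$

*Proof of Theorem 1.1.* Since $a\ge2$, every jump is a multiple of $p$. So if $n,n-1,\ldots,n-j+1$ are all jumps, then $j=1$ and $p$ divides $n=\binom nj$. Lemma 3.1 therefore applies to every term of (3.1), and $D\equiv0\pmod p$. $\square$

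## 4. Proof of Theorem 1.2

For $a=1$ the term $j=1$ of (3.1) may survive, and we evaluate it by means of (2.5). Dividing (2.3) by $y$ gives
$$y^{p-1}=1+x+\cdots+x^{p-1}+ph,\qquad\text{and hence}\quad h(1)=-1.\tag{4.1}$$
The next lemma is equivalent to [SW, Lemma 4.1]. Stating it for arbitrary $f$ reduces its proof to Pascal's rule.

**Lemma 4.1.** *Let $f\in R$ and $l,n\in\mathbb N$, with $n=l+m(p-1)$ for some $m\in\mathbb Z$. Then, modulo $p$,*
$$p^{-e_{l,1}(n)}L_{l,1}(y^nf)\equiv
\begin{cases}(-1)^{m-1}\binom{m-1}lf(1)&\text{if }m\ge1,\\0&\text{if }m\le0.\end{cases}$$

*Proof.* We have $e_{l,1}(n)=m-l-1$, so both sides vanish modulo $p$ when $m\le l$. If $m=1$ and $l=0$, then (4.1) gives
$$L_{0,1}(y^{p-1}f)\equiv L_{0,1}\big((1+x+\cdots+x^{p-1})f\big)=f(1)\pmod p.$$
This covers all $m\le1$, and we proceed by induction on $m$.

If $m\ge2$, then $n\ge p$. The exponents on the right of (2.5) are
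$$n-p=(l-1)+(m-1)(p-1),\qquad n-p+1=l+(m-1)(p-1).$$
Divide (2.5) by $p^{m-l-1}$. By the induction hypothesis, the result is congruent modulo $p$ to
$$-(-1)^{m-2}\binom{m-2}{l-1}f(1)+(-1)^{m-2}\binom{m-2}lh(1)f(1)=(-1)^{m-1}\binom{m-1}lf(1).\qquad\square$$

*Proof of Theorem 1.2.* Take $a=1$ in (3.1). The jumps are now the integers $k\equiv l+1\pmod{p-1}$. If $n=0$ the sum is empty, and if $n$ is not a jump then $D\equiv0\pmod p$ by Lemma 3.1. So assume that $n=l+1+m(p-1)\ge1$ with $m\in\mathbb Z$.

Since $u_j(1)=L_{0,1}(x^{-t}y^{s+j}h^j)$, (2.2) shows that
$$p\mid u_j(1)\qquad\text{whenever }s+j\ge p.\tag{4.2}$$

The terms of (3.1) with $j\ge2$ vanish modulo $p$. For odd $p$ this follows from Lemma 3.1, because $n-1$ is not a jump. For $p=2$ we have $e(n)=e(n-j)+j$, and Lemma 4.1 applies to every exponent. It shows that $2^{-e(n)}S_j$ is congruent modulo $2$ to a multiple of $u_j(1)$, which is even by (4.2).

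Thus only $j=1$ remains. As $e(n)=e(n-1)+1$, Lemma 4.1 gives, modulo $p$,
$$D\equiv n\,p^{-e(n-1)}L_{l,1}\big(x^{-r}y^{n-1}u_1\big)\equiv
\begin{cases}(-1)^{m-1}\binom{m-1}l\,n\,u_1(1)&\text{if }m\ge1,\\0&\text{if }m\le0.\end{cases}\tag{4.3}$$
Moreover, by (2.5) with $l=0$,
$$p\,u_1(1)=L_{0,1}(x^{-t}y^{p+s})=(-1)^t\left(\binom{p+s}t+(-1)^p\binom{p+s}{p+t}\right).\tag{4.4}$$

(i) By (4.3) it suffices to check that $p\mid n\,u_1(1)$. This is clear if $p\mid n$, and follows from (4.2) if $s=p-1$. If $s=2t$ and $p$ is odd, the two terms in (4.4) cancel.

(ii) For $s<t$ we have $\binom st=0$, so $D$ is the left-hand side of (1.2). Also $\binom{p+s}{p+t}=0$, so (4.4) becomes
$$u_1(1)=\frac{(-1)^t}{t!}\prod_{i=1}^{s}(p+i)\prod_{i=1}^{t-s-1}(p-i)\equiv(-1)^{s+1}\frac{s!\,(t-s-1)!}{t!}=\frac{(-1)^{s+1}}{t\binom{t-1}s}\pmod p.$$
Substituting this in (4.3) gives (1.2). $\square$

## References

[D] L. E. Dickson, *History of the Theory of Numbers*, Vol. I, AMS Chelsea Publ., 1999.

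[F] N. J. Fine, *Binomial coefficients modulo a prime*, Amer. Math. Monthly **54** (1947), 589–592.

[M] Y. Matsuno, *Twisted Lubin–Tate big Witt vectors and Fleck–Sun–Wan congruences*, preprint (2026), arXiv:2609.14164.

[SD] Z. W. Sun and D. M. Davis, *Combinatorial congruences modulo prime powers*, Trans. Amer. Math. Soc. **359** (2007), 5525–5553.

[SW] Z. W. Sun and D. Wan, *Lucas-type congruences for cyclotomic $\psi$-coefficients*, Int. J. Number Theory **4** (2008), 155–170.

[W] D. Wan, *Combinatorial congruences and $\psi$-operators*, Finite Fields Appl. **12** (2006), 693–703.

[We] C. S. Weisman, *Some congruences for binomial coefficients*, Michigan Math. J. **24** (1977), 141–151.
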